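\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Pa}{\mathcal{P}}

\begin{document}

\title[A short proof of Cornea's theorem]{Connecting Manifolds and Hopf
Invariants: a Short Proof of Cornea's Theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cornea expresses the framed bordism class, in the loop space,
of the manifold of flow lines between two consecutive critical points
through a Hopf invariant. We give a short proof, in which no suspension is
needed: once a tube around the stable disc of the lower point is collapsed,
the geometric class and the Hopf invariant are given by the same formula.
\end{abstract}

\maketitle

\section{Introduction.}

Consider a Morse-Smale function $f$ on a compact, simply connected,
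riemannian manifold $M$, and two consecutive critical points $P$ and $Q$ of
indexes $p$ and $q$. The flow lines of $-\nabla f$ that run from $P$ to $Q$
form a closed manifold $Z(P,Q)$, which lies with a normal framing in the
unstable sphere $S^{p-1}$ of $P$. One would like to read off as much as
possible about this manifold from the way the cells of $P$ and $Q$ are
attached.

\medskip

Franks \cite{Franks} identified the Thom-Pontryagin map of $Z(P,Q)$ with the
relative attaching map $\delta_{f}(P,Q):S^{p-1}\to S^{q}$. Cornea \cite{C2}
closed up the flow lines into loops, and so obtained a further
Thom-Pontryagin class $h(P,Q)\in\pi_{p-1}(S^{q}\wedge\Omega M)$. His main
theorem (Theorem 3.1 of the arXiv version) says that
$\Sigma h(P,Q)=\Sigma H(P,Q)$, where $H(P,Q)$ is a Hopf invariant of the two
attaching maps. This determines the class of $Z(P,Q)$ in the framed bordism
of $\Omega M$. We give here a short proof of the equality $h(P,Q)=H(P,Q)$
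itself.

\medskip

I know of two earlier proofs, both due to Cornea. In \cite{C2} the unstable
sphere is pushed down onto the handle of $Q$ and deformed into a normal form.
Two diagrams of push-out cubes then bring in a generalized Whitehead product,
and the computation of the Hopf invariant leaves an error term, which is
shown to vanish after one suspension. The second proof
\cite[Theorem 1]{C4} goes through a separate homotopy theoretical
proposition. It gives an unsuspended equality, up to sign, for a finer
invariant, and it applies inside any isolating neighborhood. (For the
structure of this second proof I rely on the accounts at the start of
\cite[\S 2]{C4} and in \cite{BC}.) Barraud and Cornea \cite[\S 2.1.2]{BC}
call it ``considerably more complicated'' than the proof of Franks' theorem,
and offer an outline in its place. They lift the unstable sphere to the path
space of $M$ along flow lines, and pass to a quotient equivalent to
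$S^{q}\wedge(\Omega M)^{+}$. The outline leaves unproved the comparison of
the resulting map with the Hopf invariant and with the Thom-Pontryagin map.

\medskip

The simplification comes from the choice of a model for the coaction. Let $U$
be a thin tube around the stable disc of $Q$, inside the sublevel set whose
boundary contains the unstable sphere of $P$. The normal coordinate of the
tube gives a map $u$ to $S^{q}$ that is constant outside $U$. The collapse of
$U$ gives a homotopy equivalence $v:M\to M/U$ that is constant inside $U$.
Thus $(u,v)$ takes values in $S^{q}\vee M/U$, and this pair is the coaction.
It is defined on the whole sublevel set, so the unstable sphere does not have
to be moved. Let $\beta_{x}$ be the image in $M/U$ of a fixed path from $Q$
to $P$ followed by the flow line from $P$ to the point $x$ of that sphere. It
is a loop whenever $u(x)\neq\ast$, and the map
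$$x\longmapsto u(x)\wedge\beta_{x}$$
represents both $H(P,Q)$ and $h(P,Q)$. No Whitehead products, push-out cubes
or error terms occur. Beyond what is needed to state the theorem, we use only
tubular neighborhoods and the first properties of fibrations and
cofibrations. No result of \cite{C2}, \cite{C4} or \cite{BC} is used, and
Franks' theorem is reproved on the way.

\medskip

The contribution is the proof and not the statement, and two of its
ingredients are borrowed. The lift by flow lines is the idea of the outline
in \cite{BC}, where paths are turned into loops by collapsing an arc through
the critical points. The unique lift to the homotopy fibre of
$S^{q}\vee M\to M$, used in Lemma \ref{lem:formula}, is the definition of the
Hopf invariant adopted in \cite[\S 1.3]{C4} at the suggestion of Richter. Its
relation to the definition in \cite{C2} is stated there too, and the fibre
itself is classical (see \cite{Gray}). A related comparison of
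Thom-Pontryagin data with Hopf-Ganea invariants was made by Koschorke
\cite{Koschorke} in coincidence theory.

\medskip

Section two fixes the definitions. The theorem and its whole proof are in
section three. Section four notes that the same proof handles the finer
invariant of \cite{C4} in our compact setting, and ends with an example.

\section{Recalls and conventions.}

\subsection{The Hopf invariant.}\label{sub:hopf}

For a pointed space $B$, let $\Pa B$ be the space of paths $b:[0,1]\to B$
with $b(0)=\ast$, and let $\Omega B\subset\Pa B$ be the space of loops. We
view $S^{q}\vee B$ inside $S^{q}\times B$. For $y\in S^{q}$ and
$b\in\Omega B$ we write $y\wedge b$ for the corresponding point of
$S^{q}\wedge\Omega B$. \emph{We also put $\ast\wedge b=\ast$ for every path
$b\in\Pa B$.}

Let $q\geq 1$ and let $B$ be connected, well pointed and of the homotopy type
of a $CW$-complex. The homotopy fibre of $S^{q}\vee B\subset S^{q}\times B$
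is
$$F=(\Pa S^{q}\times\Omega B)\cup(\Omega S^{q}\times\Pa B)
\subset\Pa S^{q}\times\Pa B.$$
Define $j:F\to S^{q}\vee B$ and $r:F\to S^{q}\wedge\Omega B$ by
$$j(a,b)=(a(1),b(1)),\qquad r(a,b)=a(1)\wedge b.$$
For $k\geq2$ the inclusions $i_{1}$, $i_{2}$ of the two wedge summands split
the homotopy exact sequence. Each $c\in\pi_{k}(S^{q}\vee B)$ is therefore
uniquely a sum
\begin{equation}\label{eq:split}
c=i_{1\ast}c_{1}+i_{2\ast}c_{2}+j_{\ast}t
\end{equation}
with $c_{1}\in\pi_{k}(S^{q})$, $c_{2}\in\pi_{k}(B)$ and $t\in\pi_{k}(F)$. The
Hopf invariant of $c$ is
$$H(c)=r_{\ast}t\in\pi_{k}(S^{q}\wedge\Omega B).$$
It is natural in $B$, because $F$, $j$ and $r$ are.

\begin{rem}
This is the definition of \cite[\S 2.1]{C2}, which follows Ganea
\cite{Ganea}, with the identifications written out. Indeed,
(\ref{eq:split}) is the effect on homotopy groups of the splitting
$\Omega(S^{q}\vee B)\simeq\Omega S^{q}\times\Omega B\times\Omega F$. The
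usual equivalence from the join
$$\Omega S^{q}\ast\Omega B=(C\Omega S^{q}\times\Omega B)\cup
(\Omega S^{q}\times C\Omega B)$$
to $F$ sends a point $[s,a]$ of either cone to the path $a|_{[0,s]}$. Under
it, $r$ becomes the map that is constant on the second piece and equals
$([s,a],b)\mapsto a(s)\wedge b$ on the first. This is the map induced by the
evaluation $\Sigma\Omega S^{q}\to S^{q}$. These formulas also fix the
conventions on signs and on the direction of paths.
\end{rem}

Suppose that $X$ is obtained from a subspace by attaching an oriented
$q$-cell. Take a closed disc $D_{0}$ inside the open cell, centered at the
base point of $X$. The coaction is the pinch map
\begin{equation}\label{eq:coaction}
\nabla:X\longrightarrow X/\partial D_{0}
=(D_{0}/\partial D_{0})\vee(X/D_{0})\simeq S^{q}\vee X.
\end{equation}
Here $D_{0}/\partial D_{0}$ is identified with $S^{q}=D^{q}/\partial D^{q}$
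respecting orientations, and $X$ with $X/D_{0}$ by the quotient map, which is
a homotopy equivalence.

\subsection{The Morse-theoretic setting.}\label{sub:morse}

The hypotheses are those of \cite{C2}. The manifold $M$ is compact,
riemannian and simply connected. The function $f$ is Morse-Smale, has only
one local minimum, and is constant, regular and maximal on $\partial M$.
Stable and unstable manifolds $W^{s}$, $W^{u}$ refer to the flow of
$-\nabla f$. The critical points $P$ and $Q$ are consecutive: $f(P)>f(Q)$ and
no broken flow line runs from $P$ to $Q$. As in \cite{C2}, $f$ is normalized
so that, for some $\epsilon>0$, there is no other critical point in
$f^{-1}[f(Q)-\epsilon,f(P)+\epsilon]$. Let $M'\subset M''\subset M'''$ be the
sublevel sets of the values $f(Q)-\epsilon$, $f(P)-\epsilon$,
$f(P)+\epsilon$, with $\epsilon$ small, and put
$$S=W^{u}(P)\cap\partial M'',\qquad W=W^{s}(Q)\cap M'',\qquad
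D=W^{u}(Q)\setminus\mathrm{Int}\,M'.$$

By classical Morse theory \cite{Milnor}, \cite{Franks}, $S$ is a
$(p-1)$-sphere, $D$ is a $q$-disc, and $W$ is a compact disc, neatly embedded
with codimension $q$ in $M''$. Moreover, the inclusion of $X=M'\cup D$ in
$M''$ is a homotopy equivalence, and the attaching map $\alpha(P)$ of the
cell of $P$ is the inclusion $S\subset M''$. We take $Q$ as the base point of
$X$ and of $M$.

The disc $W$ misses $M'$ and meets $D$ transversely in the single point $Q$.
By the Morse-Smale condition it meets $S$ transversely, in the connecting
manifold $Z=Z(P,Q)$. Orient $D$. As $W$ is contractible, an oriented basis of
$T_{Q}D$ extends to a normal framing of $W$, uniquely up to homotopy. Its
restriction is the standard normal framing of $Z$ in $S$.

For $x\in S$ let $\sigma_{x}$ be the piece of flow line from $P$ to $x$. For
$z\in Z$ let $\sigma'_{z}$ be the remaining piece, from $z$ to $Q$; it lies
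in $W$. We parametrize these paths so that $f$ is affine along them. They
then depend continuously on $x$ and $z$. Fix a path $w$ from $Q$ to $P$ and
define
$$l:Z\longrightarrow\Omega M,\qquad
l(z)=(w\cdot\sigma_{z})\cdot\sigma'_{z}.$$
This is the adjoint of the inclusion in $M$ of $\Sigma Z$, the closure of the
union of the connecting flow lines. Its homotopy class does not depend on
$w$, since $M$ is simply connected. The framed manifold $Z$ and the map $l$
define the class $[Z(P,Q)]^{fr}\in\Omega^{fr}_{p-q-1}(\Omega M)$.

\section{The Hopf invariant as a Thom-Pontryagin map.}

Let $D^{q}\times Z\subset S$ be a tubular neighborhood given by the framing.
The Thom-Pontryagin map
$$T(P,Q):S\longrightarrow S^{q}\wedge(\Omega M)^{+}$$
sends $(y,z)\in D^{q}\times Z$ to $[y]\wedge l(z)$, and the rest of $S$ to
the base point. Its projection to $S^{q}\wedge\Omega M$ is $h(P,Q)$.

For $q\geq1$ consider the composition
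$$c(P,Q):S\stackrel{\alpha(P)}{\longrightarrow}M''\simeq X
\stackrel{\nabla}{\longrightarrow}S^{q}\vee X\subset S^{q}\vee M,$$
deformed in any way into a pointed map. Its projection to $S^{q}$ is
$\delta_{f}(P,Q)$, and $H(P,Q)=H(c(P,Q))$. By naturality it makes no
difference whether $X$ is included in $M$ before taking the Hopf invariant
or, as in \cite{C2}, afterwards. For $p\leq2$ the group
$\pi_{p-1}(S^{q}\wedge\Omega M)$ is trivial and $H(P,Q)=0$. For $q=0$ one has
$M'''\simeq S^{p}$, and $H(P,Q)$ is by definition the adjoint of
$S^{p}\to M$.

\begin{theo}[Cornea]\label{theo:main}
In $\pi_{p-1}(S^{q}\wedge\Omega M)$ one has $h(P,Q)=H(P,Q)$. Hence
$\Sigma h(P,Q)=\Sigma H(P,Q)$, and $[Z(P,Q)]^{fr}$ is the stable class of
$H(P,Q)+\delta_{f}(P,Q)$.
\end{theo}

We first show how a null-homotopy of the second coordinate of a map to
$S^{q}\vee B$ gives a formula for its Hopf invariant.

\begin{lem}\label{lem:formula}
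Let $B$ be simply connected, $q\geq1$ and $k\geq2$. Suppose that
$c\in\pi_{k}(S^{q}\vee B)$ is freely homotopic to a map $(u,v)$, and that
$\beta:S^{k}\to\Pa B$ is a map with $\beta_{x}(1)=v(x)$ for all $x$. Then
$H(c)$ is represented by $x\mapsto u(x)\wedge\beta_{x}$.
\end{lem}

\begin{proof}
Pull back the path fibration of $B$ along the projection $S^{q}\vee B\to B$.
The result is the fibration
$$e:E=(S^{q}\times\Omega B)\cup(\ast\times\Pa B)\longrightarrow S^{q}\vee B,
\qquad e(y,b)=(y,b(1)).$$
As $E$ is the homotopy fibre of a map that has a section, $e_{\ast}$ is
injective on $\pi_{k}$. The formula $\rho(y,b)=y\wedge b$ is continuous on
both closed pieces of $E$, so it defines a map
$\rho:E\to S^{q}\wedge\Omega B$.

The map $(u,\beta):S^{k}\to E$ lifts $(u,v)$. Lift the free homotopy from
$(u,v)$ to $c$, and then move the image of the base point within the
connected fibre $\Omega B$. This deforms $(u,\beta)$ into a pointed map, whose
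class $\tilde{c}\in\pi_{k}(E)$ satisfies $e_{\ast}\tilde{c}=c$. In particular
$c_{2}=0$ in (\ref{eq:split}).

The maps $i_{1}$ and $j$ also lift to $E$, by $\iota(y)=(y,\ast)$ and
$\kappa(a,b)=(a(1),b)$. Since $e_{\ast}$ is injective, (\ref{eq:split}) gives
$$\tilde{c}=\iota_{\ast}c_{1}+\kappa_{\ast}t.$$
But $\rho\circ\iota$ is constant and $\rho\circ\kappa=r$. Hence
$\rho_{\ast}\tilde{c}=r_{\ast}t=H(c)$. Thus $H(c)$ is freely homotopic to
$\rho\circ(u,\beta)$, and this determines it because $S^{q}\wedge\Omega B$ is
simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $q=0$, then $W=M''$ and $Z=S$, and $\Sigma Z$ is the sphere
$S^{p}\simeq M'''$. So $h(P,Q)=l=H(P,Q)$. Here $\delta_{f}(P,Q)$ is constant
and $Z$ is a sphere with its bounding framing, so $[Z]^{fr}$ is the stable
class of $l$, as claimed. From now on $q\geq1$.

\subsubsection*{The coaction.}
Use the framing to choose a closed tubular neighborhood $U=D^{q}\times W$ of
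$W$ in $M''$, and let $\phi:U\to D^{q}$ be the projection. By transversality,
$0$ is a regular value of the restrictions of $\phi$ to $D$ and to $S$. So,
by compactness, if we take the tube thin enough:
\begin{itemize}
\item $U$ misses $M'$, and $\phi$ maps $D_{0}=U\cap D$ onto $D^{q}$ by an
orientation preserving diffeomorphism;
\item $U\cap S$ is a tubular neighborhood $D^{q}\times Z$ of $Z$ on which
$\phi$ is the first projection. It therefore induces the standard framing.
\end{itemize}
Define
$$u:M''\longrightarrow S^{q},\qquad v:M\longrightarrow B=M/U,$$
where $u=[\phi]$ on $U$ and $u=\ast$ elsewhere, and $v$ is the quotient map.
The compact submanifold with corners $U$ is contractible and its inclusion is
a cofibration, so $v$ is a homotopy equivalence. It is thus enough to compare
$h(P,Q)$ and $H(P,Q)$ after replacing $M$ by $B$ through $v$.

We have $v=\ast$ on $U$ and $u=\ast$ off $U$. Hence we get a map
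$$(u,v):M''\longrightarrow S^{q}\vee B.$$
Since $U\cap X=D_{0}$, its restriction to $X$ is exactly the pinch map
$X\to S^{q}\vee X/D_{0}$ of (\ref{eq:coaction}), followed by the inclusion
$X/D_{0}\subset M/U$. As $X\subset M''$ is a homotopy equivalence, we
conclude that
\begin{equation}\label{eq:c}
(id\vee v)\circ c(P,Q)\simeq(u,v)|_{S},\qquad
\delta_{f}(P,Q)\simeq u|_{S}.
\end{equation}

\subsubsection*{Comparison of the two classes.}
If $p\leq2$ both lie in the trivial group, so let $p\geq3$. For $x\in S$ the
path $\beta_{x}=v\circ(w\cdot\sigma_{x})$ runs from $\ast$ to $v(x)$. By
(\ref{eq:c}) and Lemma \ref{lem:formula}, the image of $H(P,Q)$ in
$\pi_{p-1}(S^{q}\wedge\Omega B)$ is represented by
$x\mapsto u(x)\wedge\beta_{x}$. This map is constant outside
$U\cap S=D^{q}\times Z$. On that set all the paths $\beta_{x}$ are loops, and
the map is the end $s=1$ of the homotopy
\begin{equation}\label{eq:homotopy}
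(y,z)\longmapsto[y]\wedge\beta_{(sy,z)},\qquad 0\leq s\leq1,
\end{equation}
which keeps $\partial D^{q}\times Z$ at the base point. The other end is the
Thom-Pontryagin map of $Z$ equipped with the loops $\beta_{z}$. Now
$\sigma'_{z}$ lies in $W\subset U$, so $v\circ l(z)$ is $\beta_{z}$ followed
by a constant path. After this reparametrization of the loops, the end $s=0$
is the image of $h(P,Q)$. Therefore $h(P,Q)=H(P,Q)$.

\subsubsection*{The bordism class.}
The Thom-Pontryagin isomorphism
$$\Omega^{fr}_{\ast}(\Omega M)\cong\pi^{S}_{\ast}((\Omega M)^{+})
=\pi^{S}_{\ast}(S^{0})\oplus\pi^{S}_{\ast}(\Omega M)$$
takes $[Z]^{fr}$ to the stable classes of the projections of $T(P,Q)$ to
$S^{q}$ and to $S^{q}\wedge\Omega M$. The first projection is $u|_{S}$, which
is $\delta_{f}(P,Q)$ by (\ref{eq:c}); this is Franks' theorem. The second is
$h(P,Q)=H(P,Q)$.
\end{proof}

\section{A consequence and an example.}

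\subsection{The finer invariant.}

Let $q\geq1$ and $p\geq3$, and form the space $E$ of Lemma \ref{lem:formula}
for $B=M$. Collapsing its contractible piece $\ast\times\Pa M$ gives a
homotopy equivalence $\rho^{+}:E\to S^{q}\wedge(\Omega M)^{+}$. The class
$c(P,Q)$ has a unique lift $\tilde{c}\in\pi_{p-1}(E)$. Viewed in
$S^{q}\wedge(\Omega M)^{+}$, this lift is the relative Hopf invariant of
\cite{C4} and \cite{BC}. With $\rho^{+}$ as the identification, we recover
the form of the theorem stated in \cite{BC}.

\begin{cor}
The maps $\rho^{+}\circ\tilde{c}$ and $T(P,Q)$ are freely homotopic.
\end{cor}

\begin{proof}
By naturality we may replace $M$ by $B=M/U$. By (\ref{eq:c}) and the proof of
Lemma \ref{lem:formula}, $\tilde{c}$ is then freely homotopic to
$(u|_{S},\beta)$. The homotopy (\ref{eq:homotopy}) and the reparametrization
that follows it are already defined in $S^{q}\wedge(\Omega B)^{+}$. There
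they join $\rho^{+}\circ(u|_{S},\beta)$ to the image of $T(P,Q)$.
\end{proof}

\subsection{The projective plane.}

Take $M=\mathbf{CP}^{2}$ with the Fubini-Study metric and
$f[z_{0}:z_{1}:z_{2}]=(|z_{1}|^{2}+2|z_{2}|^{2})/\|z\|^{2}$. Let $P=[0:0:1]$
and $Q=[0:1:0]$, so that $p=4$ and $q=2$. Then $Z$ is a circle and $\Sigma Z$
is the projective line $z_{0}=0$. Hence $l_{\ast}[Z]$ generates
$H_{1}(\Omega\mathbf{CP}^{2})$. Its double suspension is the Hurewicz image
of $h(P,Q)$, so $h(P,Q)$ generates
$\pi_{3}(S^{2}\wedge\Omega\mathbf{CP}^{2})\cong\mathbf{Z}$. In this case
Theorem \ref{theo:main} is the familiar fact that the attaching map
$S^{3}\to S^{2}$ of the top cell has Hopf invariant $\pm1$.

\end{document}
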